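\documentclass{amsart}
\usepackage{amssymb}
\usepackage[left=3.2cm,right=3.2cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\Ascr}{\mathcal A}
\newcommand{\Bscr}{\mathcal B}
\newcommand{\Cscr}{\mathcal C}
\newcommand{\Dscr}{\mathcal D}
\newcommand{\Tscr}{\mathcal T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dd}{\mathfrak d}
\newcommand{\mm}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title[A triangulated category without a model]{A short construction of a
$k$-linear triangulated category without a model}
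\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Triangulated category, enhancement, gluing}

\begin{document}
\begin{abstract}
Rizzardo and Van den Bergh glued two derived categories into a triangulated
category which is linear over a field and has no DG-enhancement. We give a short
proof of their theorem that uses neither $A_n$-categories nor Toda brackets. The
glued category is obtained as a full subcategory of a derived category of towers.
The number of variables needed drops from $14$ to $6$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main result}\label{intro:main}
The first triangulated categories without a model are due to Muro, Schwede and
Strickland \cite{MSS}, and the first ones linear over a field to Rizzardo and
Van den Bergh \cite{RVdB}. This note contains a new proof of the main theorem
of \cite{RVdB}.

We recall the setting. Let $n\ge 3$ and let $k$ be an infinite field in which
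$n!\ne0$. Put $R=k[x_1,\ldots,x_n]$ and $K=k(x_1,\ldots,x_n)$, and let
$\varepsilon$ be a variable of degree $2-n$ with square zero. A polyvector field
$\eta=\varphi\,\partial_1\wedge\cdots\wedge\partial_n\in\wedge^n_R\Der_k(R,R)$
gives the Hochschild cocycle\footnote{Other normalizations of the HKR map multiply
$\varphi$ by a non-zero constant, which is irrelevant here.}
\[
\eta(r_1,\ldots,r_n)=\varphi\det(\partial r_i/\partial x_j).
\]
We write $R_\eta$ for the $A_\infty$-algebra on $R[\varepsilon]$ in which $m_2$ is
the usual product, $m_n=\varepsilon\eta$, and the remaining operations vanish.

\begin{theorem}[see \S\ref{sec:end}]\label{thm:main}
For $n\ge6$ and $\eta\ne0$ there is a $k$-linear triangulated category which has a
semi-orthogonal decomposition $\langle D(K),D(R_\eta)\rangle$ and which admits no
$A_\infty$-enhancement.
\end{theorem}

For $n\ge14$ this is \cite[Theorem 1.1]{RVdB}. The proof in loc.\ cit.\ rests on a
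theory of pre-triangulated $A_n$-categories and their gluing (\S\S5--9), on higher
Toda brackets (\S10), and on a uniqueness result for enhancements of $D(R_\eta)$
(\S11). We neither use nor reprove these results. The standard facts we rely on are
listed in \S\ref{sec:notation}.

Further examples over fields have appeared recently. D\'iaz Cabrera and Muro
\cite{DM} constructed a finite one over any algebraically closed field, for which He
and Le \cite{HL} proved the octahedral axiom. Zhang \cite{Zhang} used infinite
combinatorics to obtain examples over any non-zero commutative ring. These papers
concern other categories than the one in Theorem \ref{thm:main}.

The proof has three steps, which we now describe.

\subsection{Correcting cones}
Let $\Dscr$ be a full additive subcategory of a triangulated category $\Tscr$. We do
not assume that $\Dscr$ is closed under cones, or even under the shift $\Sigma$. Call
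$N\in\Tscr$ \emph{negligible} if
\[
\Tscr(N,\Sigma^pW)=0\qquad\text{for all $W\in\Dscr$ and $p=-1,0,1$}.
\]
A \emph{correction} of $C\in\Tscr$ is a morphism $C\to LC$ with $LC\in\Dscr$ whose
cone is negligible. A correction is a universal morphism from $C$ to $\Dscr$, so $L$
is a functor where it is defined.

\begin{theorem}[see \S\ref{sec:correct}]\label{thm:correct}
Assume that the cone of every morphism in $\Dscr$ has a correction. In particular
$S=L\Sigma:\Dscr\to\Dscr$ is defined. If $S$ is an equivalence, then $\Dscr$ is
triangulated with shift functor $S$. Up to isomorphism, its distinguished triangles
are the images under $L$ of the distinguished triangles $X\to Y\to C\to\Sigma X$ of
$\Tscr$ with $X,Y\in\Dscr$.
\end{theorem}

Modifying the shift and the cones of an ambient category is a familiar idea from
mutation theory \cite[\S4]{IY}, and reflections of cones are used in \cite{Iitsuka}
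and \cite[\S2.2]{Li}. We prove the form we need directly.

\subsection{Gluing}
The following result takes the place of the gluing of $A_n$-categories.

\begin{theorem}[see \S\ref{sec:gluing}]\label{thm:gluing}
Let $\Bscr$ be the derived category of a DG-algebra over $k$, and let $P\in\Bscr$
satisfy:
\begin{enumerate}
\item $K=\Bscr(P,P)$ is a field;
\item $\Bscr(P,\Sigma^pP)=0$ for $p>0$ and for $p=-1,-2,-3$;
\item $\Bscr(P,-)$ commutes with direct sums of shifts of $P$.
\end{enumerate}
Then there is a $k$-linear triangulated category $\Dscr=\langle D(K),\Bscr\rangle$
with the following property. If $E\in\Dscr$ denotes the object $K$ of $D(K)$, there is
a morphism $e:E\to P$ which commutes with the actions of $K$ and induces bijections
$\Dscr(P,B)\to\Dscr(E,B)$ for all $B\in\Bscr$.
\end{theorem}

The sums of shifts of $P$ would form a copy of $D(K)$ inside $\Bscr$ if $P$ had no
endomorphisms of negative degree. To get rid of these we work with towers of
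DG-modules and let $E_j$ be the tower generated by $\Sigma^jP$ at level $j$. Non-zero
morphisms $E_i\to E_j$ require $i\le j$, so the sums of the $E_j$ do form a copy of
$D(K)$. The price is that $\Sigma E_j$ differs from $E_{j+1}$. However, there is a
canonical morphism $\Sigma E_j\to E_{j+1}$, and (2) makes it a correction. The use of
two shifts related by such a morphism is borrowed from the theory of synthetic spectra
\cite{Pstragowski}.

\subsection{The counterexample}
As in \cite{RVdB}, we take $\Bscr=D(R_\eta)$ and let $P$ be the localization $K_\eta$
of the free module $T=R_\eta$. The plan of gluing along a functor which cannot be
enhanced is credited there to Bondal and Orlov. Koszul complexes and the
antisymmetrization $\omega$ of $m_n$ are also used in \cite[\S11.3]{RVdB}, to compute
a Toda bracket.

We only need that $\omega$ is natural. In any enhancement of $\Dscr$ it vanishes on
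$E$ for degree reasons, and the morphisms $E\to P\leftarrow T$ force it to vanish on
$T$. This says that the Koszul complex of a point $\lambda\in k^n$ is a twisted
complex, so it defines an object of $D(R_\eta)$. Naturality, now applied to $R_\eta$
itself, shows that no such object exists if $\varphi(\lambda)\ne0$.

\section{Notation and conventions}\label{sec:notation}
Subcategories of triangulated categories are full and closed under isomorphism. We
write $\Tscr^p(X,Y)$ for the morphisms from $X$ to the $p$-th shift of $Y$, and
$\Tscr^*(X,Y)$ for their sum. Following \cite{RVdB}, the notation
$\Dscr=\langle\Ascr,\Bscr\rangle$ means that $\Ascr$ and $\Bscr$ are triangulated
subcategories, that $\Dscr(\Bscr,\Ascr)=0$, and that every $X\in\Dscr$ lies in a
distinguished triangle $B\to X\to A\to$ with $A\in\Ascr$ and $B\in\Bscr$.

Modules are right modules. An $A_\infty$-category or module is \emph{minimal} if
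$m_1=0$. An \emph{$A_\infty$-enhancement} of $\Dscr$ is an $A_\infty$-category $\dd$
whose inclusion in the category $\Tw\dd$ of twisted complexes is a quasi-equivalence,
together with an exact equivalence $H^0(\dd)\cong\Dscr$. We use the following facts.
\begin{enumerate}
\item[(F1)] The $3\times3$ lemma \cite[Proposition 1.1.11]{BBD}. A commutative square
$(s_1,s_2)$ between the first arrows of two distinguished triangles extends to a
morphism of triangles $(s_1,s_2,s_3)$ for which there is a distinguished triangle
$\cone s_1\to\cone s_2\to\cone s_3\to\Sigma\cone s_1$.
\item[(F2)] Let $\Bscr$ be a triangulated category with direct sums and let $\Cscr$ be
the localizing subcategory generated by a set of compact objects. The inclusion of
$\Cscr$ has a right adjoint \cite[Theorem 4.1]{Neeman}. Hence every object maps to an
object of $\Cscr^\perp$ by a morphism with cone in $\Cscr$.
\item[(F3)] The derived category of an $A_\infty$-algebra is equivalent to that of a
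DG-algebra. $A_\infty$-categories and $A_\infty$-modules have minimal models. An
$A_\infty$-functor which is fully faithful on cohomology induces a fully faithful
exact functor on $H^0(\Tw-)$. See \cite{Keller,Lefevre} and \cite[Chapter I]{Seidel}.
\end{enumerate}

\section{Correcting cones}\label{sec:correct}
Throughout this section the hypotheses of Theorem \ref{thm:correct} are in force.

\subsection{The functor $L$}
For a morphism $C\to C'$ with cone $N$, and for $W\in\Dscr$, we have an exact sequence
\begin{equation}\label{eq:les}
\Tscr^0(N,W)\to\Tscr(C',W)\to\Tscr(C,W)\to\Tscr^1(N,W).
\end{equation}
So every morphism $C\to W$ factors uniquely through any correction of $C$. Choose a
correction $\ell_C:C\to LC$ for every $C$ which has one, with $\ell_C=\id$ for
$C\in\Dscr$. For a morphism $a:C\to C'$ between such objects, define $La$ by
$La\circ\ell_C=\ell_{C'}\circ a$. Then $L$ is an additive functor ($k$-linear if
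$\Tscr$ is), it is the identity on $\Dscr$, and $L\ell_C=\id$.

\begin{definition}
A triangle in $\Dscr$ is \emph{standard} if it has the form
\[
X\xrightarrow{f}Y\xrightarrow{Lg}LC\xrightarrow{Lh}SX
\]
with $X,Y\in\Dscr$ and $(f,g,h)$ distinguished in $\Tscr$. It is
\emph{distinguished} if it is isomorphic to a standard one.
\end{definition}
By transport of structure, such an isomorphism may be taken to be the identity on the
first two terms.

\begin{lemma}\label{lem:exact}
Let $C_1\xrightarrow{a}C_2\xrightarrow{b}C_3\xrightarrow{c}\Sigma C_1$ be
distinguished in $\Tscr$, and assume that $C_1,C_2,C_3$ have corrections. Then the
following triangle is distinguished in $\Dscr$:
\begin{equation}\label{eq:corrected}
LC_1\xrightarrow{La}LC_2\xrightarrow{Lb}LC_3
\xrightarrow{L(\Sigma\ell_{C_1}\circ c)}SLC_1.
\end{equation}
\end{lemma}
\begin{proof}
Complete $La$ to a distinguished triangle $(La,b',c')$ in $\Tscr$, with third term
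$C'$. By (F1) there is a morphism $(\ell_{C_1},\ell_{C_2},s)$ from $(a,b,c)$ to this
triangle such that $N=\cone s$ is an extension of $\Sigma\cone\ell_{C_1}$ by
$\cone\ell_{C_2}$. Hence $\Tscr^0(N,W)=\Tscr^1(N,W)=0$ for all $W\in\Dscr$. By
\eqref{eq:les} and the Yoneda lemma, $Ls:LC_3\to LC'$ is invertible. Applying $L$ to
the equations $sb=b'\ell_{C_2}$ and $c's=\Sigma\ell_{C_1}\circ c$ shows that
$(\id,\id,Ls)$ is an isomorphism from \eqref{eq:corrected} to the standard triangle
$(La,Lb',Lc')$.
\end{proof}

\subsection{The axioms}
\begin{proof}[Proof of Theorem \ref{thm:correct}]
TR1 holds by construction. In the other axioms we may assume that the given
distinguished triangles are standard. For TR3, complete the given square to a morphism
of triangles in $\Tscr$ and apply $L$.

For TR2, let $(f,Lg,Lh)$ be standard. Lemma \ref{lem:exact}, applied to
$(g,h,-\Sigma f)$, shows that $(Lg,Lh,-Sf)$ is distinguished. The converse is formal
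because $S$ is an equivalence. Indeed, what we have proved implies as usual that the
functors $\Dscr(-,W)$ are cohomological, and hence that a distinguished triangle is
determined up to isomorphism by its first arrow. If the rotation of a triangle
$\Delta$ is distinguished, choose a distinguished $\Delta'$ with the same first arrow
as $\Delta$. The threefold rotations of $\Delta$ and $\Delta'$ are then isomorphic,
and so $\Delta\cong\Delta'$.

For TR4, let $X\xrightarrow{f}Y\xrightarrow{g}Z$ be in $\Dscr$ and let $(f,i_1,p_1)$,
$(gf,i_2,p_2)$, $(g,i_3,p_3)$ be distinguished triangles in $\Tscr$ with third terms
$C_1,C_2,C_3$. By TR4 in $\Tscr$ there is a distinguished triangle
\[
C_1\xrightarrow{a}C_2\xrightarrow{b}C_3\xrightarrow{\Sigma i_1\circ p_3}\Sigma C_1
\]
such that
\[
ai_1=i_2g,\qquad p_2a=p_1,\qquad bi_2=i_3,\qquad p_3b=\Sigma f\circ p_2.
\]
The functor $L$ turns these four equations into the four required in $\Dscr$. By Lemma
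\ref{lem:exact} the triangle $(La,Lb,S(Li_1)\circ Lp_3)$ is distinguished, since
$\ell_{C_1}i_1=Li_1$.
\end{proof}

\section{Gluing}\label{sec:gluing}
In this section $\Bscr=D(\Gamma)$ for a DG-algebra $\Gamma$, and $P$ and $K$ satisfy
conditions (1)--(3) of Theorem \ref{thm:gluing}.

\subsection{Towers}
Let $\overline\ZZ$ be the ordered set $\ZZ\cup\{\infty\}$. A \emph{tower} $X$ is a
contravariant functor from $\overline\ZZ$ to DG-$\Gamma$-modules:
\[
X(\infty)\to\cdots\to X(i+1)\to X(i)\to\cdots.
\]
Towers are the modules over the DG-category $k\overline\ZZ\otimes_k\Gamma$. Let
$\Tscr$ be their derived category. Quasi-isomorphisms, shifts, cones and direct sums
are all computed levelwise.

For a DG-module $B$ and $j\in\overline\ZZ$, let $B_j$ be the tower which is constant
with value $B$ at the levels $i\le j$ and zero at the others. The functor
$B\mapsto B_j$ is left adjoint to evaluation at $j$. Both functors preserve
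quasi-isomorphisms, so
\begin{equation}\label{eq:adj}
\Tscr(B_j,X)=\Bscr(B,X(j)).
\end{equation}
In particular $B\mapsto B_\infty$ is fully faithful, and we use it to regard $\Bscr$
as a triangulated subcategory of $\Tscr$. Taking the mapping cone of the counit defines
an exact functor $\pi:\Tscr\to\Tscr$ and a natural distinguished triangle
\begin{equation}\label{eq:sod}
X(\infty)_\infty\to X\to\pi X\to\Sigma X(\infty)_\infty.
\end{equation}

Let $\sigma$ be the automorphism of $\Tscr$ given by $(\sigma X)(i)=X(i-1)$, where
$\infty-1=\infty$. It commutes with $\pi$, and $\sigma B_j=B_{j+1}$. The transition
maps of $X$ define a natural morphism $\tau_X:X\to\sigma X$. We put
\[
\nu X=\cone(\Sigma\tau_X:\Sigma X\to\Sigma\sigma X).
\]
As the cone is formed on the level of DG-modules, $\nu$ is an exact functor. It
commutes with direct sums and vanishes on $\Bscr$, and $(\nu X)(\infty)\cong0$.

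\subsection{The glued category}
\begin{definition}
For $j\in\ZZ$ put $E_j=\Sigma^jP_j$. Let $\Ascr\subset\Tscr$ consist of the direct sums
$\bigoplus_{j\in\ZZ}E_j^{(I_j)}$, where the $I_j$ are arbitrary sets, and put
\[
\Dscr=\{X\in\Tscr\mid\pi X\in\Ascr\}.
\]
\end{definition}
The subcategory $\Dscr$ is additive and contains $\Ascr$ and $\Bscr$. Since
$\Sigma\sigma E_j=E_{j+1}$, the functor $\Sigma\sigma$ restricts to auto-equivalences
of $\Ascr$ and of $\Dscr$.

\begin{lemma}\label{lem:A}
There is a $k$-linear equivalence between $\Ascr$ and the category of graded
$K$-vector spaces, under which $\Sigma\sigma$ corresponds to the shift. In particular
every morphism in $\Ascr$ is the direct sum of an isomorphism and a zero morphism.
\end{lemma}
\begin{proof}
If $A=\bigoplus_jE_j^{(I_j)}$ then
\begin{equation}\label{eq:levels}
A(i)=\bigoplus_{j\ge i}\Sigma^jP^{(I_j)}.
\end{equation}
So \eqref{eq:adj} and conditions (1)--(3) give
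$\Tscr(E_i,A)=\bigoplus_{j\ge i}\Bscr^{j-i}(P,P)^{(I_j)}=K^{(I_i)}$. Hence the functor
which sends $A$ to the graded vector space with $\Tscr(E_i,A)$ in degree $-i$ is an
equivalence as required.
\end{proof}

\begin{lemma}\label{lem:negligible}
For $A\in\Ascr$, the object $\nu A$ is negligible and $\Tscr^*(\nu A,\Bscr)=0$.
\end{lemma}
\begin{proof}
We may assume $A=E_j$. Then $\nu A\cong\Sigma^{j+1}N$ with $N=\cone(P_j\to P_{j+1})$.
For any tower $X$ we get from \eqref{eq:adj} a long exact sequence
\[
\cdots\to\Bscr^{p-1}(P,X(j+1))\to\Bscr^{p-1}(P,X(j))\to\Tscr^p(N,X)
\to\Bscr^p(P,X(j+1))\to\cdots.
\]
If $X\in\Bscr$ then $X(j+1)\to X(j)$ is invertible, so $\Tscr^*(N,X)=0$. If $X\in\Ascr$
then by \eqref{eq:levels} this morphism is the inclusion of a direct summand, with
complement $\Sigma^jP^{(I_j)}$. Therefore
\[
\Tscr^p(\nu A,X)=\Tscr^{p-j-1}(N,X)=\Bscr^{p-2}(P,P)^{(I_j)},
\]
and by (2) this is zero for $p=-1,0,1$. By \eqref{eq:sod} the same vanishing follows
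for all $X\in\Dscr$.
\end{proof}

\begin{lemma}\label{lem:hyp}
The cone of every morphism in $\Dscr$ has a correction, and
$L\Sigma\cong\Sigma\sigma$ on $\Dscr$.
\end{lemma}
\begin{proof}
Let $C$ be the cone of a morphism $f$ in $\Dscr$. Then $\pi C$ is the cone of the
morphism $\pi f$ in $\Ascr$. By Lemma \ref{lem:A} we have
$\pi C\cong A'\oplus\Sigma A$ with $A,A'\in\Ascr$. So there is a distinguished triangle
\[
\Sigma^{-1}\nu A\xrightarrow{w}\pi C\xrightarrow{\id\oplus\Sigma\tau_A}
A'\oplus\Sigma\sigma A\to\nu A.
\]
Since $\Tscr^*(\nu A,\Bscr)=0$, the triangle \eqref{eq:sod} shows that $w$ lifts to a
morphism $\tilde w:\Sigma^{-1}\nu A\to C$. Complete this to a distinguished triangle
\[
\Sigma^{-1}\nu A\xrightarrow{\tilde w}C\to C'\to\nu A.
\]
As $(\nu A)(\infty)\cong0$, the morphism $\pi\tilde w$ is isomorphic to $w$. Hence
$\pi C'\cong A'\oplus\Sigma\sigma A\in\Ascr$. Thus $C'\in\Dscr$, and $C\to C'$ is a
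correction by Lemma \ref{lem:negligible}.

For $X\in\Dscr$ we have $\nu X\cong\nu\pi X$ by \eqref{eq:sod}, and this object is
negligible. So the natural morphism $\Sigma\tau_X:\Sigma X\to\Sigma\sigma X$ is a
correction, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gluing}]
By Lemma \ref{lem:hyp} and Theorem \ref{thm:correct}, $\Dscr$ is a $k$-linear
triangulated category with shift $S\cong\Sigma\sigma$. A distinguished triangle of
$\Tscr$ whose four terms lie in $\Dscr$ is unchanged by $L$, so it is distinguished in
$\Dscr$. Therefore the inclusion $\Bscr\subset\Dscr$ is exact, and \eqref{eq:sod} is
distinguished in $\Dscr$ for $X\in\Dscr$.

By Lemma \ref{lem:A}, $\Ascr$ is a triangulated subcategory of $\Dscr$ whose
distinguished triangles are exactly the split ones. The same description holds in
$D(K)$, so the equivalence $\Ascr\cong D(K)$ of that lemma is exact. Moreover
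$\Dscr(\Bscr,\Ascr)=0$ by \eqref{eq:adj}. Hence $\Dscr=\langle D(K),\Bscr\rangle$.

Finally $E=P_0$, and we let $e:P_0\to P_\infty$ be the inclusion. It is natural in $P$,
so it commutes with $K$. By \eqref{eq:adj} it induces a bijection
$\Tscr(P_\infty,B_\infty)\to\Tscr(P_0,B_\infty)$, both sides being $\Bscr(P,B)$.
\end{proof}

\section{A triangulated category without a model}
We return to the setting of \S\ref{intro:main}, with $n\ge6$ and $\eta\ne0$. Put
$\Bscr=D(R_\eta)$ and $T=R_\eta$, so that $H^*(X)=\Bscr^*(T,X)$ as graded modules over
$R[\varepsilon]=\Bscr^*(T,T)$. Since $k$ is infinite we may fix $\lambda\in k^n$ with
$\varphi(\lambda)\ne0$. We put
\[
y_i=x_i-\lambda_i,\qquad M=R[\varepsilon]/(y_1,\ldots,y_n).
\]

\subsection{Localization}
The next lemma is a standard localization argument; compare \cite[\S11.2]{RVdB}.

\begin{lemma}\label{lem:P}
There is a morphism $u:T\to P$ in $\Bscr$ such that $\Bscr^*(P,P)=K[\varepsilon]$ as an
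algebra, and $\Bscr^*(T,P)=K[\varepsilon]$ as a
$K[\varepsilon]$-$R[\varepsilon]$-bimodule, with $u$ corresponding to $1$. The object
$P$ satisfies the conditions of Theorem \ref{thm:gluing}.
\end{lemma}
\begin{proof}
Let $\Cscr$ be the localizing subcategory generated by the compact objects
$\cone(r:T\to T)$ for $0\ne r\in R$. The functor $H^*(-)\otimes_RK$ vanishes on these
objects, and hence on $\Cscr$. An object $X$ lies in $\Cscr^\perp$ if and only if every
$r\ne0$ acts bijectively on $H^*(X)$. In particular $\Cscr^\perp$ is closed under
shifts and direct sums.

By (F2) there is a morphism $u:T\to P$ with $P\in\Cscr^\perp$ and $\cone u\in\Cscr$. It
induces isomorphisms
\[
K[\varepsilon]=H^*(T)\otimes_RK\cong H^*(P)\otimes_RK=H^*(P),
\qquad
\Bscr^*(P,X)\cong H^*(X)\quad(X\in\Cscr^\perp).
\]
The second one gives condition (3). For $X=P$ it says that the algebra homomorphism
$H^*:\Bscr^*(P,P)\to\End^*_{R[\varepsilon]}(K[\varepsilon])=K[\varepsilon]$ is
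bijective. Conditions (1) and (2) follow, because $|\varepsilon|=2-n\le-4$.
\end{proof}

\begin{remark}
Extending $\eta$ to $K$ gives a module $K_\eta\in\Cscr^\perp$, and the cone of
$T\to K_\eta$ is killed by $H^*(-)\otimes_RK$. The induced morphism $P\to K_\eta$ is
therefore an isomorphism. So we glue along the same functor $K\mapsto K_\eta$ as
\cite{RVdB}.
\end{remark}

\subsection{The antisymmetrization of $m_n$}
For elements $a_1,\ldots,a_n$ of degree zero in a minimal $A_\infty$-algebra we put
\[
\omega(a_1,\ldots,a_n)=\sum_{\rho\in\mathfrak S_n}\sgn(\rho)\,
m_n(a_{\rho(1)},\ldots,a_{\rho(n)}).
\]
If an object $X$ of a minimal $A_\infty$-category is equipped with commuting
endomorphisms $y_1^X,\ldots,y_n^X$ of degree zero, we write
$\omega_X=\omega(y_1^X,\ldots,y_n^X)$. This is an endomorphism of $X$ of degree $2-n$.

\begin{lemma}\label{lem:natural}
Let $X$ and $Y$ be two such objects in a minimal $A_\infty$-category $\mm$. Assume that
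$\mm(X,X)$, $\mm(X,Y)$ and $\mm(Y,Y)$ are concentrated in degrees $0$ and $2-n$, and
that $y_i^Yw=wy_i^X$ for all $i$ and all $w\in\mm(X,Y)$. Then $w\,\omega_X=\omega_Yw$
for every $w\in\mm(X,Y)$ of degree zero.
\end{lemma}
\begin{proof}
We work in the $A_\infty$-algebra $\mm(X,X)\oplus\mm(X,Y)\oplus\mm(Y,Y)$ of triangular
matrices. On arguments of degree zero only $m_2$ and $m_n$ can be non-zero. So for
$a_0,\ldots,a_n$ of degree zero the $A_\infty$-relation reads
\[
a_0m_n(a_1,\ldots,a_n)+\sum_{i=1}^n(-1)^im_n(a_0,\ldots,a_{i-1}a_i,\ldots,a_n)
+(-1)^{n+1}m_n(a_0,\ldots,a_{n-1})a_n=0.
\]
Suppose that the $a_i$ commute, and take the alternating sum over all their
permutations. The middle terms cancel in pairs, leaving
\[
\sum_{i=0}^n(-1)^i\,[a_i,\omega(a_0,\ldots,\widehat{a_i},\ldots,a_n)]=0.
\]
Now take $a_0=w$ and $a_i=y_i^X+y_i^Y$ for $i\ge1$. For $i\ge1$ the element
$\omega(a_0,\ldots,\widehat{a_i},\ldots,a_n)$ lies in $\mm(X,Y)$, so it commutes with
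$a_i$. The remaining term is $[w,\omega_X+\omega_Y]=w\,\omega_X-\omega_Yw$.
\end{proof}

Our first application is an instance of the known obstruction to lifting a module
along a deformation; see \cite{Lowen,RVdBN}.

\begin{corollary}\label{cor:nomodule}
No object of $D(R_\eta)$ has cohomology isomorphic to $M$ as a graded
$R[\varepsilon]$-module.
\end{corollary}
\begin{proof}
Otherwise, by (F3), the module structure of $M$ extends to a minimal $A_\infty$-module
structure over $R_\eta$. This defines a minimal $A_\infty$-category on two objects with
$\mm(X,X)=R_\eta$, $\mm(X,Y)=M$, $\mm(Y,Y)=k$ and $\mm(Y,X)=0$. Put $y_i^X=y_i$ and
$y_i^Y=0$. Then $\omega_X=n!\,\varphi\varepsilon$ and $\omega_Y=0$. Lemma
\ref{lem:natural} with $w=1\in M$ gives $n!\,\varphi(\lambda)\varepsilon=0$ in
$M=k[\varepsilon]$, which is false.
\end{proof}

\subsection{The Koszul complex}
\begin{lemma}\label{lem:koszul}
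Let $T$ be an object of a minimal $A_\infty$-category $\mm$ whose graded endomorphism
algebra is $R[\varepsilon]$. If $\omega(y_1,\ldots,y_n)=0$ in $\mm(T,T)$, then there is
a twisted complex $X$, built from shifts of $T$, such that
$H^*((\Tw\mm)(T,X))\cong M$ as graded $R[\varepsilon]$-modules.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the exterior algebra on $n$ generators of degree $-1$, and let
$\iota_1,\ldots,\iota_n$ be the contractions with the dual basis. They have degree $1$,
anticommute and square to zero. The endomorphism $\delta=\sum_i\iota_i\otimes y_i$ of
$\Lambda\otimes T$ is strictly triangular, and
\[
m_r(\delta,\ldots,\delta)=\pm\sum_{i_1,\ldots,i_r}
\iota_{i_1}\cdots\iota_{i_r}\otimes m_r(y_{i_1},\ldots,y_{i_r}),
\]
with a sign depending only on $r$. For $r\ne2,n$ this vanishes for degree reasons. For
$r=2$ it vanishes because the $y_i$ commute. For $r=n$ it equals
$\pm\iota_1\cdots\iota_n\otimes\omega(y_1,\ldots,y_n)=0$. Hence
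$X=(\Lambda\otimes T,\delta)$ is a twisted complex.

The complex $(\Tw\mm)(T,X)$ is $\Lambda\otimes R[\varepsilon]$ with differential
$\sum_r\pm m_r(\delta,\ldots,\delta,-)$. For $r\ge3$ the operation $m_r$ has negative
degree, so it takes values in $R\varepsilon$ and vanishes if one of its arguments lies
in $R\varepsilon$. Thus $\Lambda\otimes R\varepsilon$ is a subcomplex. Up to signs and a
shift, both it and the quotient $\Lambda\otimes R$ are the Koszul complex of the regular
sequence $y_1,\ldots,y_n$. Their cohomology is $R/(y_1,\ldots,y_n)$, placed in degree
$2-n$ and in degree $0$ respectively, so the connecting homomorphism is zero. It follows
that the inclusion $T=\Lambda^0\otimes T\to X$ induces a surjection
$R[\varepsilon]\to H^*((\Tw\mm)(T,X))$ with kernel $(y_1,\ldots,y_n)$.
\end{proof}

\subsection{Non-existence of an enhancement}\label{sec:end}
\begin{proof}[Proof of Theorem \ref{thm:main}]
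By (F3) and Lemma \ref{lem:P} we may apply Theorem \ref{thm:gluing}. We obtain a
$k$-linear triangulated category $\Dscr=\langle D(K),D(R_\eta)\rangle$ and morphisms
\[
E\xrightarrow{\ e\ }P\xleftarrow{\ u\ }T.
\]
The graded endomorphism algebras of $E$, $P$ and $T$ in $\Dscr$ are $K$,
$K[\varepsilon]$ and $R[\varepsilon]$, and each contains $y_1,\ldots,y_n$. The spaces
$\Dscr^*(E,P)$ and $\Dscr^*(T,P)$ are free left $K[\varepsilon]$-modules on $e$ and $u$,
and these generators commute with the $y_i$.

Suppose that $\Dscr$ has an enhancement $\dd$. Let $\mm$ be a minimal model for the full
subcategory of $\dd$ on the objects corresponding to $E$, $P$ and $T$. We assume no
relation between the higher operations of $\mm(T,T)$ and those of $R_\eta$. By the
previous paragraph, Lemma \ref{lem:natural} applies to $e$ and to $u$, so
\[
\omega_Pe=e\,\omega_E,\qquad u\,\omega_T=\omega_Pu.
\]
Now $\omega_E=0$, because $\Dscr^{2-n}(E,E)=0$. The first equation gives $\omega_P=0$.
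The second then gives $\omega_T=0$, because $R[\varepsilon]\to K[\varepsilon]$ is
injective.

Let $X$ be the twisted complex provided by Lemma \ref{lem:koszul}. By (F3) we have a
fully faithful exact functor $H^0(\Tw\mm)\to H^0(\Tw\dd)\cong\Dscr$. The image of $X$
lies in the triangulated subcategory generated by $T$, and hence in $D(R_\eta)$. Its
cohomology is $\Dscr^*(T,X)\cong M$, contrary to Corollary \ref{cor:nomodule}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBD}
A.~A. Beilinson, J.~Bernstein, and P.~Deligne, \emph{Faisceaux pervers},
Ast\'erisque \textbf{100} (1982), 5--171.

\bibitem{DM}
J.~D\'iaz Cabrera and F.~Muro, \emph{An exotic finite pretriangulated category over any
algebraically closed field}, arXiv:2608.15203.

\bibitem{HL}
P.~He and B.~Le, \emph{From pre-triangulation to triangulation: obstructions and exact
lifting}, arXiv:2609.08684.

\bibitem{Iitsuka}
R.~Iitsuka, \emph{Triangulated structures induced by mutations}, arXiv:2406.19625.

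\bibitem{IY}
O.~Iyama and Y.~Yoshino, \emph{Mutation in triangulated categories and rigid
Cohen--Macaulay modules}, Invent. Math. \textbf{172} (2008), 117--168.

\bibitem{Keller}
B.~Keller, \emph{Introduction to $A$-infinity algebras and modules}, Homology Homotopy
Appl. \textbf{3} (2001), 1--35.

\bibitem{Lefevre}
K.~Lef\`evre-Hasegawa, \emph{Sur les $A_\infty$-cat\'egories}, Ph.D. thesis,
Universit\'e Paris 7, 2003, arXiv:math/0310337.

\bibitem{Li}
Z.-W. Li, \emph{Priles of one-sided triangulated categories and exact model
categories}, arXiv:1409.0200.

\bibitem{Lowen}
W.~Lowen, \emph{Hochschild cohomology, the characteristic morphism and derived
deformations}, Compos. Math. \textbf{144} (2008), 1557--1580.

\bibitem{MSS}
F.~Muro, S.~Schwede, and N.~Strickland, \emph{Triangulated categories without models},
Invent. Math. \textbf{170} (2007), 231--241.

\bibitem{Neeman}
A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's techniques and Brown
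representability}, J. Amer. Math. Soc. \textbf{9} (1996), 205--236.

\bibitem{Pstragowski}
P.~Pstr\c{a}gowski, \emph{Synthetic spectra and the cellular motivic category}, Invent.
Math. \textbf{232} (2023), 553--681.

\bibitem{RVdB}
A.~Rizzardo and M.~Van den Bergh, \emph{A $k$-linear triangulated category without a
model}, Ann. of Math. (2) \textbf{191} (2020), 393--437. Section numbers refer to
arXiv:1801.06344.

\bibitem{RVdBN}
A.~Rizzardo, M.~Van den Bergh, and A.~Neeman, \emph{An example of a non-Fourier--Mukai
functor between derived categories of coherent sheaves}, Invent. Math. \textbf{216}
(2019), 927--1004.

\bibitem{Seidel}
P.~Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, Zurich Lectures in
Advanced Mathematics, European Mathematical Society, Z\"urich, 2008.

\bibitem{Zhang}
C.~Zhang, \emph{A nontopological triangulated category which is $\theta$-dg enhanced},
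arXiv:2610.25198.

\end{thebibliography}
\end{document}
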